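\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\textup{D}}
\newcommand{\loc}{\textup{loc}}

\title{\textbf{Constancy of the index via the Borsuk--Ulam theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

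\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guerra and Tione that the differential of a quasiregular gradient map has constant index, and hence of \v Sver\'ak's conjecture on $C^{1,1}$ functions with uniformly positive Hessian determinant. The local Morse theory of the original argument is replaced by one application of the Borsuk--Ulam theorem to second differences of the potential.
\end{abstract}

\section{Introduction}

The \emph{index} $\ind(A)$ of a matrix $A\in\Sym(n)$, the space of real symmetric $n\times n$ matrices, is the number of its negative eigenvalues, counted with multiplicity. Along a continuous path of invertible matrices no eigenvalue can change sign. So if $u$ is a $C^2$ function on a connected open set and $\det\D^2u$ never vanishes, then $\ind(\D^2u)$ is constant. A Hessian which is only bounded and measurable might instead jump from one index to another. In 1992 \v Sver\'ak \cite{Sverak92} conjectured that a uniform lower bound on the determinant rules this out, and Guerra and Tione \cite{GT} recently proved that it does. Throughout the paper $\Omega\subset\R^n$ is a connected open set and $n\geq2$; for $n=1$ the two theorems below are immediate.

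\begin{theorem}[Guerra--Tione]\label{thm:MA}
Let $u\in W^{2,\infty}_\loc(\Omega)$ and $\delta>0$. Suppose that either $\det\D^2u\geq\delta$ a.e.\ in $\Omega$, or $\det\D^2u\leq-\delta$ a.e.\ in $\Omega$. Then $\ind(\D^2u)$ agrees a.e.\ with a constant.
\end{theorem}

\begin{remark}[The role of $\delta$]\label{rem:example}
Positivity of the determinant is not enough \cite{LMP}. On the unit disc, the $C^{1,1}$ function $u(x)=x_1|x_1|e^{x_2^2/2}$ has $\det\D^2u=2x_1^2(1-x_2^2)e^{x_2^2}>0$ a.e., while its index is $0$ for $x_1>0$ and $2$ for $x_1<0$. Observe that $\D u$ maps the whole interface $\{x_1=0\}$ to one point.
\end{remark}

The main result of \cite{GT} is more general, and concerns quasiregular maps with symmetric differential.

\begin{theorem}[Guerra--Tione]\label{thm:main}
Let $f\in W^{1,n}_\loc(\Omega,\R^n)$ and let $K>0$ be a constant. If
\[
\D f\in\Sym(n)\quad\text{and}\quad|\D f|^n\leq K\det\D f\qquad\text{a.e.\ in }\Omega,
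\]
then $\ind(\D f)$ agrees a.e.\ with a constant.
\end{theorem}

The purpose of this note is to give a simpler proof of both theorems. It also covers the strongest form in which they appear in \cite{GT}, where $K$ is allowed to be an unbounded function; see Theorem \ref{thm:FD} and Corollary \ref{cor:MA}.

\subsection{Earlier work and related results}

For $n\leq3$ the theorems go back to \v Sver\'ak \cite{Sverak91,Sverak92}. In those dimensions it is enough to treat the extreme indices $0$ and $n$, which he did by means of Ball's characterization of strict convexity \cite{Ball}. For $n=2$ they also follow from the separation theory for planar differential inclusions \cite{FS,KS}. We refer to \cite[\S1.1]{GT} for a fuller history.

The proof in \cite{GT} has two parts. First, by classical results on quasiregular maps, a non-constant $f$ is locally injective on a connected open set of full measure. We keep this reduction. Second, the index does not change in a region where $f=\D u$ is injective. This is the heart of the matter, and in \cite{GT} it is proved through the critical groups of the functions $u-\langle\D u(z),\cdot\,\rangle$, which are relative homology groups of sublevel sets. One constructs a flow-invariant neighborhood of the critical point, retracts sublevel sets onto the critical level, proves that the groups are stable under $C^1$ perturbations, and computes them at points of twice differentiability. Parts of this can be quoted from infinite-dimensional Morse theory \cite{Chang,MW}. A related argument of Su, Zhang and Zhao \cite[Appendix B]{SZZ}, for uniformly non-degenerate Lipschitz gradients, relies instead on the continuation theorem for the Conley index.

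We use neither theory. Our proof of the second part consists of Lemma \ref{lem:def}, Proposition \ref{prop:inertia} and Theorem \ref{thm:local}, and its only topological ingredient is the Borsuk--Ulam theorem. Unlike \cite{GT}, we attach no invariant to points where the Hessian does not exist, as the theorems above do not require one.

\subsection{The idea of the proof}

Instead of subtracting a tangent plane from $u$, we consider its \emph{second differences}
\begin{equation}\label{eq:second}
v_z(h)\equiv u(z+h)+u(z-h)-2u(z).
\end{equation}
They depend continuously on $z$, and $v_z(h)=\langle\D^2u(z)h,h\rangle+o(|h|^2)$ whenever $\D^2u(z)$ exists. Since $\D v_z(h)=\D u(z+h)-\D u(z-h)$, injectivity of $\D u$ says exactly that no $v_z$ has a critical point other than $0$. The gain is that $v_z$ is \emph{even}.

Now recall the proof of Sylvester's law of inertia: a subspace on which a quadratic form is negative cannot meet, except at $0$, a subspace on which it is positive, so their dimensions add up to at most $n$. We imitate it for two nearby points $y$ and $z$. If the index at $y$ is larger than the index at $z$, then $v_y\leq0$ on a tiny disc and $v_z\geq0$ on another, and the dimensions of the discs add up to more than $n$. We let the first disc flow down along $v_y$ and the second flow up along $v_z$, until the values on their boundaries are at a definite distance from $0$. Both flows are odd, so by the Borsuk--Ulam theorem the boundary of one deformed disc must meet the other. At such a point $v_z-v_y$ is large, which is impossible if $y$ is close to $z$.

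The tools are classical. Lemma \ref{lem:def} is an elementary case of the equivariant deformation lemma \cite[Appendix A]{Rabinowitz}, and its estimate for trajectories crossing a shell is also used in \cite[Lemma 4.7]{GT}. Intersection arguments for odd images of spheres and subspaces are standard in the critical point theory of even functionals \cite{Clark,BBF}, and Proposition \ref{prop:inertia} is a version of the principle that a change of index forces bifurcation for odd potential operators \cite{FR}. The odd map $h\mapsto f(z+h)-f(z-h)$ is familiar from the proof of invariance of domain by Borsuk's theorem \cite[\S4]{Deimling}. What we believe to be new is the use of \eqref{eq:second} to bring this symmetry into \v Sver\'ak's problem, and the resulting direct comparison of two Hessians.

\section{A short review of mappings of finite distortion}

We consider maps $f\in W^{1,n}_\loc(\Omega,\R^n)$ such that
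\begin{equation}\label{eq:dist}
|\D f(x)|^n\leq K(x)\det\D f(x)\quad\text{for a.e.\ }x\in\Omega,
\end{equation}
where $|\cdot|$ is the operator norm and $K\colon\Omega\to[1,\infty)$ satisfies
\begin{equation}\label{eq:p}
K\in L^p_\loc(\Omega),\qquad\text{with }p>n-1\text{ if }n\geq3\text{ and }p\geq1\text{ if }n=2.
\end{equation}
Quasiregular maps correspond to constant $K$. We need the following standard facts, which do not involve the symmetry of $\D f$. They are the same ones that are used in \cite{GT}.

\begin{theorem}\label{thm:branch}
Let $f\in W^{1,n}_\loc(\Omega,\R^n)$ be non-constant and satisfy \eqref{eq:dist}--\eqref{eq:p}. Then $f$ has a continuous representative, for which:
\begin{enumerate}
\item\label{it:diff} $f$ is differentiable and $\det\D f>0$ at almost every point;
\item\label{it:conn} the open set of points near which $f$ is injective is connected and has full measure in $\Omega$.
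\end{enumerate}
\end{theorem}

Continuity and \ref{it:diff} can be found in \cite[Chapter 2 and Theorem 4.13]{HK}. As for \ref{it:conn}, the map $f$ is open and discrete: this is Reshetnyak's theorem, extended to unbounded $K$ in \cite{IS,MV}; see \cite[Theorem 3.4]{HK}. By the \v Cernavski\u\i--V\"ais\"al\"a theorem \cite{Vaisala}, the set where an open discrete map is not locally injective has topological dimension at most $n-2$, and so it does not disconnect $\Omega$. This set is null by \ref{it:diff}, because it contains no point of differentiability with non-zero Jacobian \cite[I.4.11]{Rickman}.

\section{Even functions and a law of inertia}

From now on $B_r$ denotes the \emph{closed} ball in $\R^n$ with center $0$ and radius $r$. We use the Borsuk--Ulam theorem in the following form.

\begin{theorem}[Borsuk--Ulam]\label{thm:BU}
Let $Y$ be a real normed space with $n<\dim Y<\infty$, and let $\rho>0$. Every continuous odd map from $\{y\in Y:\|y\|=\rho\}$ to $\R^n$ has a zero.
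\end{theorem}

This reduces to the usual statement for $\mathbb S^n$ \cite[Theorem 2.1.1]{Matousek} by restricting to a subspace of dimension $n+1$ and projecting radially.

\begin{definition}\label{def:class}
For $m>0$, let $\mathcal E_m$ be the class of even functions $v$, of class $C^1$ in a neighborhood of $B_3$, such that
\[
v(0)=0,\qquad\D v\neq0\ \text{ in }B_3\setminus\{0\},\qquad|\D v(x)|\geq2m\ \text{ for }1\leq|x|\leq2.
\]
\end{definition}

Note that $v\in\mathcal E_m$ if and only if $-v\in\mathcal E_m$. The next lemma pushes a set on which $v$ is negative, by however little, below a level which depends only on $m$.

\begin{lemma}[Odd deformation]\label{lem:def}
Let $v\in\mathcal E_m$ and let $S\subset B_1$ be a non-empty compact set on which $v<0$. There is a continuous odd map $\phi\colon B_3\to B_3$ such that
\[
v\circ\phi\leq v\ \text{ in }B_3,\qquad v\circ\phi<-m\ \text{ in }S.
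\]
\end{lemma}

\begin{proof}
The set $C\equiv\{x\in B_2:v(x)\leq\max_Sv\}$ is compact and does not contain $0$, so $c\equiv\frac12\min_C|\D v|>0$. Take a smooth even function $\eta\colon\R^n\to[0,1]$, compactly supported in $\{0<|x|<3\}$, with $\eta=1$ on $C$. By the Weierstrass theorem there is a polynomial vector field $N$ with
\[
\Big|N-\frac34\frac{\D v}{|\D v|}\Big|\leq\frac14\quad\text{on }\supp\eta.
\]
Since $\D v$ is odd, this inequality persists if we replace $N$ by its odd part. Then $X\equiv\eta N$ is smooth and odd, $|X|\leq1$, and $\langle\D v,X\rangle\geq\frac12\eta|\D v|$ in $B_3$. The flow $\phi_t$ of $-X$ is therefore defined for all times, is odd, maps $B_3$ to itself, and satisfies
\begin{equation}\label{eq:decrease}
\frac{\textup d}{\textup dt}\,v(\phi_t(x))\leq-\frac12\big(\eta|\D v|\big)(\phi_t(x))\leq0\qquad\text{for }x\in B_3.
\end{equation}
We take $\phi\equiv\phi_T$, where $T\equiv c^{-1}\max_{B_3}|v|$. By \eqref{eq:decrease}, $v\circ\phi\leq v$.

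Let $x\in S$. By \eqref{eq:decrease}, as long as its trajectory remains in $B_2$ it lies in $C$, where $v$ decreases at rate at least $c$. This cannot last until time $T$, as otherwise $v(\phi_T(x))<-cT=-\max_{B_3}|v|$. So there is a first time $t_*\leq T$ at which $|\phi_{t_*}(x)|=2$. Since $|x|\leq1$ and the speed is at most $1$, we have $t_*\geq1$, and during the time interval $[t_*-1,t_*]$ the trajectory lies in $C\cap\{1\leq|\cdot|\leq2\}$. There $v$ decreases at rate at least $m$. Hence $v(\phi_T(x))\leq v(x)-m<-m$.
\end{proof}

\begin{proposition}[Law of inertia]\label{prop:inertia}
Let $v,w\in\mathcal E_m$ satisfy $|v-w|\leq m$ in $B_3$. Suppose that, as $x\to0$,
\[
v(x)=\langle Ax,x\rangle+o(|x|^2),\qquad w(x)=\langle A'x,x\rangle+o(|x|^2),
\]
where $A,A'\in\Sym(n)$ are invertible. Then $\ind(A)=\ind(A')$.
\end{proposition}

\begin{proof}
If not, by symmetry we may assume that $\ind(A)>\ind(A')$. Let $V$ be the sum of the negative eigenspaces of $A$, and $W$ the sum of the positive eigenspaces of $A'$. Then $\dim V+\dim W>n$, and in particular neither space is trivial. Fix $\rho\in(0,1]$ so small that
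\[
v<0\ \text{ in }(V\cap B_\rho)\setminus\{0\},\qquad w>0\ \text{ in }(W\cap B_\rho)\setminus\{0\}.
\]
Let $\phi$ be given by Lemma \ref{lem:def} for $v$ and $S=V\cap\partial B_\rho$, and let $\psi$ be given by the same lemma for $-w$ and $S=W\cap\partial B_\rho$. By Theorem \ref{thm:BU}, the odd map $(a,b)\mapsto\phi(a)-\psi(b)$ has a zero on the sphere
\[
\{(a,b)\in V\times W:\max(|a|,|b|)=\rho\}.
\]
For such a zero $(a,b)$, the point $x\equiv\phi(a)=\psi(b)\in B_3$ satisfies
\[
v(x)\leq v(a)\leq0\leq w(b)\leq w(x).
\]
Moreover, either $|a|=\rho$, and then $v(x)<-m$, or $|b|=\rho$, and then $w(x)>m$. In both cases $w(x)-v(x)>m$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}

We say that a point $z$ is \emph{non-degenerate} for a map $f$ if $f$ is differentiable at $z$ and $\D f(z)$ is symmetric and invertible.

\begin{theorem}[Local constancy of the index]\label{thm:local}
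Let $u$ be a $C^1$ function whose gradient is injective in a neighborhood of $x_0$. Then $x_0$ has a neighborhood in which $\D^2u$ has the same index at all points that are non-degenerate for $\D u$.
\end{theorem}

\begin{proof}
After a translation and a dilation, $x_0=0$ and $\D u$ is continuous and injective in a neighborhood of $B_4$. For $z\in B_1$, the function $v_z$ in \eqref{eq:second} is even and $C^1$ in a neighborhood of $B_3$, it vanishes at $0$, and
\[
\D v_z(h)=\D u(z+h)-\D u(z-h)\neq0\qquad\text{for }h\in B_3\setminus\{0\}.
\]
This expression is continuous in $(z,h)$, so its norm has a positive minimum $2m$ on the compact set $B_1\times\{1\leq|h|\leq2\}$. Thus $v_z\in\mathcal E_m$ for every $z\in B_1$. As $u$ is uniformly continuous in $B_4$, there is $r\in(0,1]$ such that $|v_y-v_z|\leq m$ in $B_3$ for all $y,z\in B_r$. Finally, if $\D u$ is differentiable at $z$, then
\[
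v_z(h)=\int_0^1\langle\D u(z+th)-\D u(z-th),h\rangle\,\textup dt=\langle\D^2u(z)h,h\rangle+o(|h|^2).
\]
Proposition \ref{prop:inertia} now gives $\ind(\D^2u(y))=\ind(\D^2u(z))$ whenever $y,z\in B_r$ are non-degenerate.
\end{proof}

Theorem \ref{thm:main} is the case of the next result in which $\sigma=1$ and $K$ is constant. For $\sigma=1$ and general $K$ it is \cite[Theorem 5.3]{GT}.

\begin{theorem}[Gradient maps of finite distortion]\label{thm:FD}
Let $f\in W^{1,n}_\loc(\Omega,\R^n)$, let $\sigma\in\{1,-1\}$, and let $K\colon\Omega\to[1,\infty)$ satisfy \eqref{eq:p}. If
\[
\D f\in\Sym(n)\quad\text{and}\quad|\D f|^n\leq K\sigma\det\D f\qquad\text{a.e.\ in }\Omega,
\]
then $\ind(\D f)$ agrees a.e.\ with a constant.
\end{theorem}

\begin{proof}
We may assume that $f$ is not constant. Theorem \ref{thm:branch} applies to $(\sigma f_1,f_2,\dots,f_n)$. Hence $f$ is continuous, and it is locally injective on a connected open set $G$ of full measure in $\Omega$. Since the classical and the weak differential of $f$ agree a.e., the set $E$ of non-degenerate points in $G$ also has full measure. In particular, $E$ is dense in $G$.

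On every open ball contained in $G$ we have $f=\D u$ for some $C^1$ function $u$, because the mollifications of $f$ are curl-free and converge locally uniformly to $f$. By Theorem \ref{thm:local}, every $x\in G$ has an open neighborhood $U_x\subset G$ such that $\ind(\D f)$ takes a single value $k(x)$ on $E\cap U_x$. If $x'\in U_x$, then $U_x\cap U_{x'}$ contains a point of $E$, and so $k(x')=k(x)$. Thus $k$ is locally constant, hence constant, in $G$. Since $\ind(\D f)=k$ on $E$, the proof is complete.
\end{proof}

We conclude with a statement that contains both Theorem \ref{thm:MA} and \cite[Corollary 5.4]{GT}.

\begin{corollary}\label{cor:MA}
Let $p$ be as in \eqref{eq:p} and let $u\in W^{2,np}_\loc(\Omega)$. If $\sigma\det\D^2u\geq\delta$ a.e.\ in $\Omega$, for some $\sigma\in\{1,-1\}$ and $\delta>0$, then $\ind(\D^2u)$ agrees a.e.\ with a constant.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:FD} with $f=\D u$ and $K=1+\delta^{-1}|\D^2u|^n\in L^p_\loc(\Omega)$.
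\end{proof}

\begin{remark}
The condition on $p$ is used only through Theorem \ref{thm:branch}. Guerra and Tione asked whether, under the determinant bound, $\D u$ is open and discrete already for $u\in W^{2,n}_\loc$ \cite[Question 5.5]{GT}. Zhong \cite{Zhong} has given counterexamples in dimensions $n\geq4$. They are convex, so they do not show that the index can vary at that regularity.
\end{remark}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0.5pt}

\bibitem{Ball}
J.~M. Ball. Strict convexity, strong ellipticity, and regularity in the calculus of variations. \emph{Math. Proc. Cambridge Philos. Soc.}, 87:501--513, 1980.

\bibitem{BBF}
P.~Bartolo, V.~Benci, and D.~Fortunato. Abstract critical point theorems and applications to some nonlinear problems with ``strong'' resonance at infinity. \emph{Nonlinear Anal.}, 7:981--1012, 1983.

\bibitem{Chang}
K.-C. Chang. \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}. Birkh\"auser, 1993.

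\bibitem{Clark}
D.~C. Clark. A variant of the Lusternik--Schnirelman theory. \emph{Indiana Univ. Math. J.}, 22:65--74, 1972.

\bibitem{Deimling}
K.~Deimling. \emph{Nonlinear Functional Analysis}. Springer, 1985.

\bibitem{FR}
E.~R. Fadell and P.~H. Rabinowitz. Bifurcation for odd potential operators and an alternative topological index. \emph{J. Funct. Anal.}, 26:48--67, 1977.

\bibitem{FS}
D.~Faraco and L.~Sz\'ekelyhidi. Tartar's conjecture and localization of the quasiconvex hull in $\R^{2\times2}$. \emph{Acta Math.}, 200:279--305, 2008.

\bibitem{GT}
A.~Guerra and R.~Tione. Constancy of the index for gradient mappings. arXiv:2506.03906, 2025.

\bibitem{HK}
S.~Hencl and P.~Koskela. \emph{Lectures on Mappings of Finite Distortion}. Lecture Notes in Math. 2096, Springer, 2014.

\bibitem{IS}
T.~Iwaniec and V.~\v Sver\'ak. On mappings with integrable dilatation. \emph{Proc. Amer. Math. Soc.}, 118:181--188, 1993.

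\bibitem{KS}
B.~Kirchheim and L.~Sz\'ekelyhidi. On the gradient set of Lipschitz maps. \emph{J. Reine Angew. Math.}, 625:215--229, 2008.

\bibitem{LMP}
M.~Lewicka, L.~Mahadevan, and M.~R. Pakzad. The Monge--Amp\`ere constraint: matching of isometries, density and regularity, and elastic theories of shallow shells. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34:45--67, 2017.

\bibitem{MV}
J.~J. Manfredi and E.~Villamor. An extension of Reshetnyak's theorem. \emph{Indiana Univ. Math. J.}, 47:1131--1145, 1998.

\bibitem{Matousek}
J.~Matou\v sek. \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.

\bibitem{MW}
J.~Mawhin and M.~Willem. \emph{Critical Point Theory and Hamiltonian Systems}. Springer, 1989.

\bibitem{Rabinowitz}
P.~H. Rabinowitz. \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}. CBMS Regional Conf. Ser. in Math. 65, Amer. Math. Soc., 1986.

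\bibitem{Rickman}
S.~Rickman. \emph{Quasiregular Mappings}. Springer, 1993.

\bibitem{SZZ}
H.~Su, L.~Zhang, and J.~Zhao. First-order optimization under uniform nondegeneracy: geometry, computation, and information. arXiv:2609.06946, 2026.

\bibitem{Sverak91}
V.~\v Sver\'ak. On regularity for the Monge--Amp\`ere equation without convexity assumptions. Preprint, Heriot-Watt University, 1991.

\bibitem{Sverak92}
V.~\v Sver\'ak. New examples of quasiconvex functions. \emph{Arch. Rational Mech. Anal.}, 119:293--300, 1992.

\bibitem{Vaisala}
J.~V\"ais\"al\"a. Discrete open mappings on manifolds. \emph{Ann. Acad. Sci. Fenn. Ser. A I}, no.~392, 1966.

\bibitem{Zhong}
D.~Zhong. Critical Sobolev thresholds for openness and discreteness of Monge--Amp\`ere gradient mappings. arXiv:2608.16757, 2026.

\end{thebibliography}
}

\end{document}
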